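\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\peak}{peak}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\scratch}{scratch}
\DeclareMathOperator{\during}{during}
\DeclareMathOperator{\after}{after}
\newcommand{\sv}[1]{#1^{\mathrm{s}}}
\newcommand{\fv}[1]{#1^{\mathrm{f}}}
\newcommand{\rv}[1]{#1^{\mathrm{r}}}
\newcommand{\T}{\mathcal{T}}

\title{Peak Memory Scheduling in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
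We consider the problem of ordering the operations of a computation graph so that its peak memory is as small as possible, which includes weighted one-shot black pebbling. Jin, Purohit, Svitkina, Vee and Wang solved it in time $2^{O(d\log d)}\cdot\poly(n)$ on series-parallel graphs with $n$ nodes and out-degree at most $d$. We give a deterministic algorithm that takes time $3.17^{d}\cdot\poly(n)$. Under the Exponential Time Hypothesis, this is optimal up to the base. With integer data only outputs of size at least two count toward $d$, so the unweighted pebbling game can be solved in polynomial time on series-parallel graphs of any degree.

Our tools apply to all directed acyclic graphs. When each node allocates or frees a fixed amount of memory, we find an optimal schedule in time $3^k\cdot\poly(n)$, where $k$ is the number of branching nodes. We also extend the existence theorem for dominant schedules from additive costs to all submodular costs.
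\end{abstract}

\tableofcontents

\section{Introduction}

Whether a machine learning model fits on a device can depend on the order in which its operations run. The model is described by a directed acyclic graph (DAG), each node of which produces an output that occupies memory until its last consumer has finished. A compiler may choose any topological order, and would like the one with the smallest peak. This is NP-hard even when all outputs have the same size~\cite{Sethi}, so exact algorithms have to use the structure of the graph.

Series-parallel (SP) graphs, which describe nested fork-join computations, are a basic test case. Jin, Purohit, Svitkina, Vee and Wang~\cite{JPSVW} proved that the weighted problem is strongly NP-hard on SP graphs, and that it can be solved in time $2^{O(d\log d)}\cdot\poly(n)$ when the out-degree is at most $d$. They obtained a single-exponential bound, $2^d\cdot\poly(n)$, in two special cases: out-trees, and \emph{pumpkins}, which consist of internally disjoint paths from a common source to a common sink. To our knowledge these are still the best bounds. We show that single-exponential time suffices for every SP graph.

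\subsection{Models and Pebbling Games}

We use two models from~\cite{JPSVW}. In the \emph{computation graph model} (Section~\ref{sec:comp}), an operation has an output, which may have many consumers, and it needs some scratch memory while it runs. Without scratch memory this is the weighted one-shot black pebbling game. If moreover all outputs have size one, it is the classical game that models register allocation~\cite{Sethi}. In the \emph{node sum model} (Section~\ref{sec:prelim}), each node changes the memory in use by a fixed amount. The main result is stated in the first model, and most of its proof takes place in the second.

\subsection{Technical Overview and Our Contributions}

\paragraph{Series-parallel graphs.}
Like the algorithm of Jin et al., ours returns a \emph{dominant} schedule. Such a schedule can be aligned in time with any other schedule so that it never uses more memory. In particular, it minimizes the peak.

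\begin{restatable*}{theorem}{spmain}\label{thm:sp}
A dominant schedule of a series-parallel computation graph with $n$ nodes and maximum out-degree $d$ can be found in time $10^{d/2}\cdot\poly(n)\le 3.17^d\cdot\poly(n)$. If all sizes and scratch values are integers, it is enough that the nodes of size at least two have out-degree at most $d$.
\end{restatable*}

\begin{restatable*}{corollary}{unitcor}\label{cor:unit}
The unweighted one-shot black pebbling game can be solved in polynomial time on series-parallel graphs, with no restriction on the degrees.
\end{restatable*}

We keep the outer loop of~\cite{JPSVW}, which repeatedly schedules an innermost parallel composition and replaces it by a path. Such a piece consists of $O(d)$ \emph{key} nodes joined by long paths, and the factor $2^{O(d\log d)}$ in~\cite{JPSVW} comes from trying every order of the keys. The usual dynamic program over sets of executed keys does not apply directly, because such a set does not say how far each path has advanced.

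\paragraph{Building a schedule from the inside out.}
Our dynamic program works with intervals of the schedule. We cut each path into jobs and assign each job to one of the two keys at the ends of its path. We then divide a suitable optimal schedule recursively, always at the lowest valley between two keys. Every resulting interval consists of a set of keys together with those of their jobs whose height is at most \emph{one common threshold}. Thus a single number records the progress along all paths. This holds in every DAG.

\begin{restatable*}{theorem}{branching}\label{thm:branching}
Consider an $n$-node DAG in the node sum model in which at most $k$ nodes have in-degree or out-degree greater than one. A dominant schedule can be found in time $3^k\cdot\poly(n)$.
\end{restatable*}

We also prove that the keys of each interval form a connected set. Counting the possibilities in the SP case gives the base $\sqrt{10}$. Outputs of size one are handled separately, by a rounding argument.

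\paragraph{Dominance.}
Jin et al.\ showed that dominant schedules always exist in the node sum model. We give a short uncrossing proof that their construction works in greater generality. This covers, for example, buffers that are shared by several operations and allocated by whichever runs first.

\begin{restatable*}{theorem}{submod}\label{thm:submod}
Every submodular cost function on the cuts of a DAG admits a dominant schedule.
\end{restatable*}

\paragraph{Hardness.}
The two-group case of the reduction in~\cite{JPSVW}, combined with a known lower bound for Subset Sum, shows that our exponent has the right order.

\begin{restatable*}{theorem}{hardness}\label{thm:eth}
Unless the Exponential Time Hypothesis (ETH) fails, weighted one-shot black pebbling on pumpkins of out-degree $d$ cannot be solved in time $2^{o(d)}$ times a polynomial in the input length.
\end{restatable*}

We do not determine the best base. On pumpkins and out-trees, the $2^d\cdot\poly(n)$ algorithms of~\cite{JPSVW} remain the fastest we know for general weights.

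\subsection{Related work}

The node sum problem is known in scheduling theory as minimizing the maximum cumulative cost. Abdel-Wahab and Kameda~\cite{AK} and Monma and Sidney~\cite{MS} solved it for series-parallel precedence constraints. When memory is charged to edges, so that outputs are not shared, polynomial algorithms were given by Liu~\cite{Liu} for trees, and by Kayaaslan et al.~\cite{KLMU} and Bodlaender, Jaffke and Telle~\cite{BJT} for SP graphs. These results do not cover shared outputs, whose release destroys the series-parallel structure. Our jobs and their order are the segments used in this line of work and in~\cite{JPSVW}, and the order goes back to Johnson's rule~\cite{Johnson}. For a fixed order of the keys, placing negative segments early and positive segments late is the idea of the caduceus algorithm in~\cite{JPSVW}. Our contribution is a decomposition that makes it unnecessary to fix that order.

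The dominance relation also appears in the theory of typical sequences~\cite{BK}. Uncrossing a sequence of sets against a cheapest set is familiar from monotonicity proofs in graph searching~\cite{BS}, and restricting a subset dynamic program to connected sets has been used for the travelling salesman problem~\cite{BHKK}. Recent work on general DAGs includes approximation algorithms for register sufficiency~\cite{Anand} and lower-bound certificates based on the submodularity of live memory~\cite{FKS}.

\section{Model and Preliminaries}\label{sec:prelim}

Let $H=(V,E)$ be a DAG with $n$ nodes. A \emph{schedule} is a topological order of $V$. A \emph{cut} is a set of nodes that contains all in-neighbors of its members. Cuts are closed under union and intersection, and every prefix of a schedule is a cut. Given a cost function $f$ on cuts, the \emph{profile} of a schedule lists the costs of its $n+1$ prefixes, and its \emph{peak} is the largest of these costs.

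\begin{definition}[Node sum model]
Each node $v$ has a rational weight $w(v)$ of either sign, and the cost of a set $X$ is $w(X)=\sum_{v\in X}w(v)$. The \emph{level} at a point of a schedule is the weight of the prefix that ends there.
\end{definition}

For any sequence $\alpha$ of distinct nodes, $\peak(\alpha)$ is the largest weight of a prefix, the empty prefix included. We write $\circ$ for concatenation, so that
\begin{equation}\label{eq:concat}
\peak(\alpha\circ\beta)=\max\{\peak(\alpha),\ w(\alpha)+\peak(\beta)\}.
\end{equation}
An \emph{in-forest} is a DAG with out-degrees at most one. Its sources are called leaves and its sinks roots. Running times count arithmetic operations on numbers whose length is polynomial in the input length.

\subsection{Dominant Schedules}

\begin{definition}[Dominance \cite{BK,JPSVW}]
A sequence of numbers $A$ \emph{dominates} a sequence $B$, written $A\preceq B$, if entries of $A$ and of $B$ can be repeated in place to give sequences $A'$ and $B'$ of equal length with $A'_i\le B'_i$ for all $i$. Schedules are compared through their profiles. A schedule is \emph{dominant} if it dominates every schedule of the same graph.
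\end{definition}

The pointer definition in~\cite{JPSVW} advances only one sequence at a time. It is equivalent, since $a\le b$ and $a'\le b'$ imply $a'\le b$ or $a\le b'$. Dominance is transitive and is preserved by concatenation~\cite{BK,JPSVW}. By definition, it is also preserved when a nondecreasing function is applied to all entries.

The last property lets us break ties. Number the nodes $v_1,\dots,v_n$ and add $\varepsilon\sum_{v_i\in X}2^{-i}$ to the cost of each set $X$, where $\varepsilon>0$ is at most the smallest difference between distinct costs. In the node sum model, the reciprocal of a common denominator of the weights will do. The new costs are pairwise distinct, and the old cost is a nondecreasing function of the new one. So a schedule that is dominant, or has minimum peak, for the new costs has the same property for the old ones.

\section{Every Submodular Cost has a Dominant Schedule}\label{sec:submod}

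A cost $f$ is \emph{submodular} if $f(P\cap Q)+f(P\cup Q)\le f(P)+f(Q)$ for all cuts $P,Q$. Node sum costs satisfy this with equality.

\submod

Tie-breaking preserves submodularity, so we assume that $f$ is injective. For cuts $X\subseteq Y$, let $[X,Y]$ be the family of cuts between them. A \emph{route} from $X$ to $Y$ is a sequence of cuts from $X$ to $Y$ in which each step adds at most one node. Routes are compared through their costs. If $\tau$ is such a route and $R\in[X,Y]$, then termwise intersection gives a route $\tau\cap R$ from $X$ to $R$, and termwise union gives a route $\tau\cup R$ from $R$ to $Y$.

\begin{lemma}[Uncrossing]\label{lem:uncross}
Let $R$ be the cheapest cut in $[P,Y]$ and let $Q\subseteq Y$ be a cut. Then $f(Q\cap R)\le f(Q)$. If $Q\supseteq P$, then also $f(Q\cup R)\le f(Q)$.
\end{lemma}
\begin{proof}
Since $Q\cup R\in[P,Y]$, we have $f(Q\cup R)\ge f(R)$, and submodularity gives the first claim. For the second, use $Q\cap R\in[P,Y]$ in the same way.
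\end{proof}

\begin{lemma}[Passing through the cheapest cut]\label{lem:valley}
If $Z$ is the cheapest cut in $[X,Y]$, then every route $\tau$ from $X$ to $Y$ is dominated by $(\tau\cap Z)\circ(\tau\cup Z)$.
\end{lemma}
\begin{proof}
Let $\tau=(Q_0,\dots,Q_m)$ attain its peak at $Q_t$. Align $Q_i\cap Z$ with $Q_{\min(i,t)}$ and $Q_i\cup Z$ with $Q_{\max(i,t)}$, and apply Lemma~\ref{lem:uncross}.
\end{proof}

Now suppose that $X\ne Y$ and that $X$ is the cheapest cut in $[X,Y]$. Let $\alpha$ be a route from $X$ to $Y$ of minimum peak, attained at the cut $A$. Let $Z$ be the cheapest cut in $[A,Y]$. Then $Z\supseteq A\supsetneq X$. By applying Lemma~\ref{lem:valley} to the part of $\alpha$ after $A$, we may assume that $\alpha$ visits $Z$.

\begin{lemma}[Crossing the peak]\label{lem:peak}
In this situation, every route $\tau$ from $X$ to $Y$ is dominated by a route that follows $\alpha$ as far as $Z$.
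\end{lemma}
\begin{proof}
Write $\tau=(Q_0,\dots,Q_m)$. Let $t$ be the last index with $f(Q_t)\ge f(A)$, which exists by the choice of $\alpha$. Any route that starts at $X$ and has peak at most $f(A)$ dominates $(Q_0,\dots,Q_t)$: align $X$ with all of these cuts, and the rest of the route with $Q_t$. So if $t=m$ we can take $\alpha$ itself.

Otherwise let $R$ be the cheapest cut in $[Q_{t+1},Y]$, and put
\[
\tau'=(\alpha\cap R)\circ(Q_{t+1}\cup R,\dots,Q_m\cup R).
\]
This is a route, as $Q_{t+1}\cup R=R$. By Lemma~\ref{lem:uncross}, the first part has peak at most $f(A)$, and $f(Q_i\cup R)\le f(Q_i)<f(A)$ for $i>t$. Hence $\tau'\preceq\tau$.

The peak of $\tau'$ cannot be less than $f(A)$. Since $f$ is injective, the first part of $\tau'$ must visit $A$, and so $A\subseteq R$. Lemma~\ref{lem:uncross}, applied to the cheapest cut $Z$ of $[A,Y]$, now gives $f(R\cup Z)\le f(R)$. By the choice of $R$, this forces $Z\subseteq R$. Therefore $\alpha\cap R$ agrees with $\alpha$ as far as $Z$.
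\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:submod}]
Let $X$ be the cheapest cut of all. By Lemma~\ref{lem:valley}, it suffices to find dominant routes from $\emptyset$ to $X$ and from $X$ to $V$. Reversing the edges and complementing the cuts exchanges the two tasks, so consider the second. If $X\neq V$, Lemma~\ref{lem:peak} shows that we obtain a dominant route by following $\alpha$ to $Z$ and continuing with a dominant route from $Z$ to $V$. The latter exists by induction, because $Z\supsetneq X$ and $Z$ is the cheapest cut in $[Z,V]$.
\end{proof}

The next statement is a variant of the reduction in~\cite[Section~3]{JPSVW}. It changes only the weights, so it needs no hereditary class of graphs.

\begin{corollary}\label{cor:oracle}
Fix a DAG $H$. Suppose that, for any node weights, a minimum-peak schedule of $H$ can be found in time $T$. Then a dominant schedule can be found in time $nT+\poly(n)$.
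\end{corollary}
\begin{proof}
The construction above needs at most $n+1$ cheapest cuts and $n$ minimum-peak routes. Finding a cheapest cut in an interval is a minimum-weight closure problem, which reduces to maximum flow~\cite{Picard}. The routes from $X$ to $Y$ correspond to the restrictions of schedules of $H$ to $Y\setminus X$. To find one of minimum peak, set all weights outside $Y\setminus X$ to zero, minimize the peak on $H$, and restrict.
\end{proof}

\section{Computation Graphs}\label{sec:comp}

\begin{definition}[Computation graph model \cite{JPSVW}]
A \emph{computation graph} is a DAG $G$ with rational numbers $\size(v)\ge0$ and $\scratch(v)$ at each node, such that
\begin{equation}\label{eq:scratch}
\scratch(v)\ge\max\Big\{-\size(v),\ -\sum_{u:\,\delta^+(u)=\{v\}}\size(u)\Big\}.
\end{equation}
Here $\delta^+(u)$ is the set of out-neighbors, or \emph{consumers}, of $u$. For a schedule $\sigma$, let $\after_i$ be the total size of the nodes among $\sigma_1,\dots,\sigma_i$ that have a consumer outside this prefix. Let $\during_i=\after_{i-1}+\size(\sigma_i)+\scratch(\sigma_i)$. The profile of $\sigma$ is $(0,\during_1,\after_1,\dots,\during_n,\after_n)$.
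\end{definition}

We pass to the node sum model by a small variation of the reduction in~\cite{JPSVW}. Let $M(u)$ be the set of consumers of $u$ from which no other consumer of $u$ is reachable. A cut contains $\delta^+(u)$ exactly when it contains $M(u)$. The node sum graph $\hat G$ is built as follows.
\begin{itemize}
\item Each node $v$ becomes an edge $(\sv v,\fv v)$ from a \emph{start} node to a \emph{finish} node. Each edge $(u,v)$ becomes $(\fv u,\sv v)$.
\item We set $w(\sv v)=\size(v)+\scratch(v)$ and $w(\fv v)=-\scratch(v)-\sum_{u:M(u)=\{v\}}\size(u)$. If $v$ is a sink, we also subtract $\size(v)$ from $w(\fv v)$.
\item If $|M(u)|\ge2$, there is a \emph{release} node $\rv u$ of weight $-\size(u)$, with an edge from $\fv x$ for each $x\in M(u)$.
\end{itemize}
By~\eqref{eq:scratch}, finish and release nodes have nonpositive weight. The \emph{expansion} of a schedule of $G$ replaces each $v$ by $\sv v$, $\fv v$, and then the release nodes that have just become available.

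\begin{restatable}{lemma}{translate}\label{lem:translate}
Every schedule of $G$ is dominated by its expansion. Every schedule of $\hat G$ is dominated by the schedule of $G$ given by the order of its start nodes.
\end{restatable}

The proof is in Appendix~\ref{app:reductions}. By transitivity, a dominant schedule of $\hat G$ yields one of $G$. This stays true if we add edges to $\hat G$ that all expansions respect.

\section{Linearization}\label{sec:lin}

We need the linearization technique of Jin et al.\ in the following node sum form.

\begin{definition}[Isolated set]
A nonempty set $U$ of nodes is \emph{isolated between} $p,q\notin U$ if all edges entering $U$ come from $p$, all edges leaving $U$ go to $q$, and $U$ contains no source or sink of the graph. To \emph{linearize} $U$, take a dominant schedule $\pi$ of the subgraph induced by $U$. Delete all edges incident to $U$, as well as the edge $(p,q)$ if present, and insert the path $p\circ\pi\circ q$.
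\end{definition}

Every node of $U$ lies on a path from $p$ to $q$. Hence the schedules of the new graph are exactly the old schedules that order $U$ as $\pi$ does. Weights do not change, and neither does reachability between nodes outside $U$. The following lemma is also proved in Appendix~\ref{app:reductions}.

\begin{restatable}[Linearization]{lemma}{linearize}\label{lem:lin}
After an isolated set is linearized, every dominant schedule of the new graph is dominant for the original graph.
\end{restatable}

\section{Anatomy of an Optimal Schedule}\label{sec:anatomy}

In this section $H$ is a node sum graph with $n\ge2$ nodes, one source and one sink. The set $K$ of \emph{keys} consists of the source, the sink, and all nodes of in-degree or out-degree greater than one. The other nodes form disjoint paths, called \emph{threads}, each leading from a \emph{tail} key to a \emph{head} key. The \emph{skeleton} is the DAG on $K$ with an edge for each thread and for each edge between two keys. Connectivity always ignores directions.

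\begin{definition}[Split]
A \emph{split} is a pair $(Z\setminus X,\ Y\setminus Z)$, where $X\subsetneq Z\subsetneq Y$ are cuts of the skeleton, such that both parts and their union induce connected subgraphs of the skeleton.
\end{definition}

\begin{theorem}\label{thm:splits}
Given a list $\mathcal L$ of pairs of disjoint nonempty sets of keys that includes every split, a dominant schedule of $H$ can be found in time $|\mathcal L|\cdot\poly(n)$.
\end{theorem}

Splits do not depend on the weights, so by Corollary~\ref{cor:oracle} it suffices to minimize the peak. After breaking ties, distinct sets of nodes have distinct weights. Let $\theta$ be the minimum peak. This value is used only in the analysis.

\subsection{Jobs}

A \emph{job} $x$ is a nonempty sequence of nodes that is run without interruption. It is \emph{positive} or \emph{negative} according to the sign of $w(x)\neq0$. Its \emph{height} is
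\[
\eta(x)=\peak(x)-\max\{0,w(x)\}.
\]
A negative job that starts at level $\ell$ has highest level $\ell+\eta(x)$. So does a positive job that ends at level $\ell$. We call a pair of jobs $(x,y)$ \emph{inverted} in each of the following cases:
\begin{enumerate}
\item[(i)] $x$ is positive and $y$ is negative;
\item[(ii)] both are negative and $\eta(x)\ge\eta(y)$;
\item[(iii)] both are positive and $\eta(x)\le\eta(y)$.
\end{enumerate}
The next lemma is the classical exchange argument~\cite{Johnson,AK,MS}. Appendix~\ref{app:exchange} contains a proof.

\begin{restatable}{lemma}{exchange}\label{lem:exchange}
If $(x,y)$ is inverted, then $\peak(y\circ x)\le\peak(x\circ y)$. Moreover, for every sequence $B$ of other nodes, one of $x\circ y\circ B$ and $B\circ x\circ y$ has peak at most $\peak(x\circ B\circ y)$.
\end{restatable}

Start with one job for each node of a thread. As long as two consecutive jobs of a thread are inverted, \emph{glue} them into one. Both rearrangements in the second part of Lemma~\ref{lem:exchange} respect the edges, so gluing does not change the minimum peak. In the end, each thread consists of negative jobs of strictly increasing height followed by positive jobs of strictly decreasing height. From now on, schedules are orders of the keys and these jobs.

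Number the jobs $x_1,\dots,x_N$ by nondecreasing height. The \emph{standard order} lists the negative jobs by increasing index, and then the positive jobs by decreasing index. Every thread is in standard order. Two adjacent jobs that violate this order are inverted and belong to different threads. So any stretch of a schedule without keys can be sorted into standard order without raising the peak.

\begin{definition}[Owners]
The \emph{owner} of a negative job is the tail of its thread, and the owner of a positive job is the head. For $S\subseteq K$ and $0\le j\le N$, let
\[
W(S,j)=S\cup\{x_i: i\le j\text{ and the owner of $x_i$ is in }S\}.
\]
\end{definition}

\subsection{Gaps and Runs}

A \emph{gap} of a schedule is the possibly empty stretch between two consecutive keys. Its \emph{floor} is the level at its beginning plus the total weight of its negative jobs. Its \emph{depth} is $\theta$ minus its floor. At both ends of a gap, and between any two of its jobs, the level is at least the floor. Different gaps have different depths, since their floors are the weights of different sets.

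Among the schedules of peak $\theta$, choose $\sigma^*$ so that its list of depths, sorted in decreasing order, is lexicographically largest. Sorting a gap changes no depth, so we may assume that each gap of $\sigma^*$ is in standard order. The floor is then attained at the \emph{bottom} of the gap, the point that follows its negative jobs and precedes its positive jobs.

\begin{lemma}[Placement]\label{lem:place}
In $\sigma^*$, a negative job $x$ lies in the first gap after its owner that has depth at least $\eta(x)$. A positive job $x$ lies in the last gap before its owner that has depth at least $\eta(x)$.
\end{lemma}
\begin{proof}
A job $x$ reaches at least $\eta(x)$ above the floor of its gap, so that gap has depth at least $\eta(x)$.

Suppose that $x$ is negative, and that some earlier gap $g$ after its owner also has depth at least $\eta(x)$. Let $y$ be the first job of the same thread that comes after $g$. Then $y$ is negative and $\eta(y)\le\eta(x)$. The jobs before $y$ on the thread are negative too, so they all precede the bottom of $g$. We may therefore move $y$ to the bottom of $g$. There it stays at or below $\theta$, and everything it jumps over is lowered. The depth of $g$ increases and no depth decreases, which contradicts the choice of $\sigma^*$.

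The positive case is the mirror image. If a later gap $g$ before the owner is deep enough, take the last job of the thread that comes before $g$, and move it to the bottom of $g$. It now ends at the old floor of $g$, and the same contradiction follows.
\end{proof}

Let $S$ be a nonempty set of keys that are consecutive among the keys of $\sigma^*$. Its \emph{inner} gaps lie between two keys of $S$. Its at most two \emph{border} gaps lie between a key of $S$ and another key. Let $\mu(S)$ be the largest depth of an inner gap, or $-\infty$ if there is none. Let $\lambda(S)$ be the smallest depth of a border gap, or $+\infty$ if there is none. We call $S$ a \emph{run} if $\mu(S)<\lambda(S)$.

The set $K$ is a run. Cutting a run $S$ with $|S|\ge2$ at its deepest inner gap produces two runs $S_1,S_2$, its \emph{children}, and
\begin{equation}\label{eq:children}
\lambda(S_1)=\lambda(S_2)=\mu(S).
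\end{equation}
Write $\iota(h)$ for the number of jobs of height at most $h$.

\begin{lemma}[One threshold suffices]\label{lem:block}
Let $S$ be a run and let $\iota(\mu(S))\le j\le\iota(\lambda(S))$. Then $W(S,j)$ is an interval of $\sigma^*$. It consists of $S$, all jobs in inner gaps, the positive jobs of index at most $j$ in the left border gap, and the negative jobs of index at most $j$ in the right border gap.
\end{lemma}
\begin{proof}
A job of index at most $j$ has height at most $\lambda(S)$. By Lemma~\ref{lem:place}, no border gap lies strictly between its owner and its own gap. So if it is negative, it is owned by a key of $S$ exactly when it lies in an inner gap or the right border gap. If it is positive, the same holds with the left border gap. Jobs in inner gaps have height at most $\mu(S)$, and hence index at most $j$. This proves the description. Since gaps are in standard order, the jobs taken from the left border gap form a suffix of it, and those taken from the right border gap form a prefix.
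\end{proof}

\begin{lemma}[Runs are connected]\label{lem:connected}
Every run induces a connected subgraph of the skeleton.
\end{lemma}
\begin{proof}
A run that contains the source is a cut of the skeleton, and is connected because the source is unique. The case of the sink is symmetric. So let $S$ be a run with two border gaps. Suppose that $S$ is the disjoint union of nonempty sets $S'$ and $S''$ with no skeleton edge between them. Put $\mu=\mu(S)$ and $j=\iota(\mu)$, and let $B$ be the interval of $\sigma^*$ formed by $W(S,j)$.

Both ends of $B$ have level less than $\theta-\mu$. Indeed, by Lemma~\ref{lem:block}, the left end is either the bottom of a border gap, or the end of a positive job of height greater than $\mu$. The right end is either the bottom of a border gap, or the start of a negative job of height greater than $\mu$.

Regard each key as its own owner. The endpoints of any edge of $H$ then have owners that are equal or adjacent in the skeleton. So no edge joins $W(S',j)$ to $W(S'',j)$, and we may interleave the corresponding two subsequences of $B$ in any way. Treat these subsequences as two threads, with their keys as one-node jobs, and glue and sort as before. By Lemma~\ref{lem:exchange}, this rearranges $B$ without raising the peak. The result is a sequence of negative pieces followed by positive pieces, where each piece comes from only one subsequence.

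The levels between pieces first decrease and then increase. Since both ends are below $\theta-\mu$, so are all these levels. No piece contains keys from both $S'$ and $S''$, so some boundary between pieces has keys of $S$ on both sides. The new schedule thus has an inner gap of depth greater than $\mu$. Each border gap still contains its old bottom, so it is at least as deep as before, and the gaps further out are unchanged.

All gaps of $\sigma^*$ deeper than $\mu$ have therefore kept or increased their depth, and there is one more such gap. This contradicts the choice of $\sigma^*$.
\end{proof}

\subsection{The Dynamic Program}

\begin{proof}[Proof of Theorem~\ref{thm:splits}]
We fill a table $D(S,j)$, where $0\le j\le N$ and $S$ is a single key or the union of a pair in $\mathcal L$. An entry is either undefined or an order of $W(S,j)$. Entries are computed by increasing $|S|$, and then by increasing $j$, from the following candidates.
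\begin{enumerate}
\item If $S=\{v\}$ and $j=0$, the sequence $(v)$.
\item If $j\ge1$, the sequence $D(S,j-1)$. When the owner of $x_j$ is in $S$, we add $x_j$ to it, at the end if $x_j$ is negative and at the front if $x_j$ is positive.
\item For each $(S_1,S_2)\in\mathcal L$ with union $S$, the sequence $D(S_1,j)\circ D(S_2,j)$.
\end{enumerate}
We discard a candidate if it uses a missing or undefined entry, or if some edge of $H$ between two of its nodes points backward. Among the others we keep one of minimum peak. This takes time $|\mathcal L|\cdot\poly(n)$. If $D(K,N)$ is defined, it is a schedule of $H$.

For $S$ and $j$ as in Lemma~\ref{lem:block}, let $B(S,j)$ be the interval of $\sigma^*$ formed by $W(S,j)$. We show by induction that $D(S,j)$ is defined and that $\peak(D(S,j))\le\peak(B(S,j))$.

First, the intervals $B(S,j)$ obey the three rules. If $j>\iota(\mu(S))$, then $B(S,j)$ arises from $B(S,j-1)$ by rule~2, by Lemma~\ref{lem:block} and the standard order. If $j=\iota(\mu(S))$ and $|S|=1$, then $j=0$ and rule~1 applies. If $j=\iota(\mu(S))$ and $|S|\ge2$, let $S_1,S_2$ be the children of $S$. They form a split by Lemma~\ref{lem:connected}. By~\eqref{eq:children}, Lemma~\ref{lem:block} applies to both children with the same $j$, so $B(S,j)=B(S_1,j)\circ B(S_2,j)$, as in rule~3.

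Now apply the same rule to the stored entries. These have no backward edges inside them. Whether a backward edge joins the two concatenated parts depends only on their node sets, which are the same as in $\sigma^*$. So the candidate is not discarded, and by~\eqref{eq:concat} its peak is at most $\peak(B(S,j))$. This completes the induction. Since $B(K,N)=\sigma^*$, the schedule $D(K,N)$ has minimum peak.
\end{proof}

\branching
\begin{proof}
Add a node of weight zero before all sources and another after all sinks. There are at most $k+2$ keys, so at most $3^{k+2}$ pairs of disjoint sets of keys. Apply Theorem~\ref{thm:splits}.
\end{proof}

This also gives an algorithm for arbitrary computation graphs. Suppose that at most $b$ nodes of $G$ have several inputs, several consumers, or an input shared with another node. Then $\hat G$ satisfies Theorem~\ref{thm:branching} with $k=3b$, so $G$ can be scheduled in time $2^{O(b)}\cdot\poly(n)$.

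\section{Series-Parallel Graphs}\label{sec:sp}

An SP graph has one source and one sink, and its other nodes are \emph{interior}. It is a single edge, or it is built from two SP graphs by \emph{series} composition (identifying the sink of one with the source of the other) or by \emph{parallel} composition (identifying the sources and identifying the sinks). Repeated edges have no effect on schedules, and we assume there are none. A tree of compositions that builds the graph can be found in linear time~\cite{VTL}.

\spmain

We reduce the problem to in-forests and to the following graphs, which correspond to the starborescences of~\cite{JPSVW}.

\begin{definition}[Marked forest]
A \emph{marked forest} consists of an in-forest $F$, a set $M$ of $e\ge2$ \emph{marks} that meets each leaf-to-root path of $F$ exactly once, and an extra node $r$ with an edge from every mark.
\end{definition}

\begin{lemma}\label{lem:forests}
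In the node sum model, a dominant schedule can be found
\begin{enumerate}
\item[(a)] in polynomial time for an in-forest;
\item[(b)] in time $10^{e/2}\cdot\poly(n)$ for a marked forest with $e$ marks;
\item[(c)] in polynomial time for a marked forest with integer weights in which $w(r)\in\{0,-1\}$ and all marks have nonpositive weight.
\end{enumerate}
\end{lemma}

\subsection{Reducing SP Graphs to Marked Forests}

\begin{proof}[Proof of Theorem~\ref{thm:sp}, assuming Lemma~\ref{lem:forests}]
Call a node $u$ of $G$ a \emph{fork} if it has at least two consumers. Let $G_u$ be the smallest graph in the tree of compositions that contains all out-edges of $u$. It is a parallel composition with source $u$. Let $t_u$ be its sink. An interior node of $G_u$ has all its edges in $G_u$. If the graphs of two distinct forks share an edge, then one contains the other, and the source of the smaller is interior to the larger. If they share no edge, then no node of one is interior to the other.

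If $t_u$ is a consumer of $u$, then $M(u)=\{t_u\}$. So whenever $\rv u$ exists, all of $M(u)$ is interior to $G_u$, and every expansion runs $\rv u$ before $\sv{t_u}$. We add all edges $(\rv u,\sv{t_u})$ to $\hat G$.

Let $U_u$ consist of the start, finish and release nodes of the interior nodes of $G_u$, together with $\rv u$ if it exists. By the properties above, $U_u$ is isolated between $\fv u$ and $\sv{t_u}$. We linearize these sets, taking the forks in reverse topological order. The set $U_u$ is still isolated when its turn comes. Indeed, for a fork $v$ treated earlier, either $G_v\subseteq G_u$ and the altered edges go from $U_u$ to $U_u\cup\{\sv{t_u}\}$, or the two graphs share no edge and the altered edges do not touch $U_u$.

We claim that at this time every node of $F=U_u\setminus\{\rv u\}$ has exactly one out-neighbor other than $\rv u$. This is clear for start nodes, and for nodes of sets that have already been linearized, which include all release nodes in $F$. Any remaining node is a finish node $\fv x$. It originally had one edge to a start node, unless $x$ is a fork, in which case linearizing $U_x$ replaced all such edges by a single edge. If it has an edge to some $\rv y$ with $x\in M(y)$, then $\fv x\in U_y$, and $y$ is $u$ or is interior to $G_u$. Since $U_y$ has not been linearized, $y=u$. This proves the claim, so $F$ induces an in-forest.

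If $\rv u$ does not exist, we schedule $U_u$ by Lemma~\ref{lem:forests}(a). Otherwise we mark the nodes $\fv x$ with $x\in M(u)$. The nodes representing $u$ and its consumers lie outside all sets linearized so far, so reachability among them is unchanged. Hence no mark reaches another mark. Each leaf of $F$ is the start node of a consumer of $u$, so it reaches a mark. Thus $U_u$ induces a marked forest with $r=\rv u$ and at most $|\delta^+(u)|$ marks, all of nonpositive weight. We use part~(c) if all data are integers and $\size(u)\le1$, and part~(b) otherwise.

There are at most $n$ forks. After the last one, the argument for the claim shows that all out-degrees are at most one. The graph has a single source, so it is a path. By Lemmas~\ref{lem:lin} and~\ref{lem:translate}, the order of the start nodes on this path is a dominant schedule of $G$.
\end{proof}

\subsection{Solving Marked Forests}

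Part~(a) is essentially known~\cite{Liu,KLMU,BJT}. We derive it here from the tools above.

\begin{proof}[Proof of Lemma~\ref{lem:forests}(a)]
Add a source $a$ before the leaves and a sink after the roots, both of weight zero. Let $q$ be a topologically first node of in-degree at least two. Its proper ancestors other than $a$ form disjoint paths, and this set is isolated between $a$ and $q$. Linearize it, using Theorem~\ref{thm:branching} with $k=0$. Repeat until the graph is a path.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forests}(b)]
By inserting nodes of weight zero, turn $F$ into a single in-tree with in-degrees at most two. Add a source $a$ before its leaves and a sink $z$ after its root and $r$, also of weight zero. These steps preserve the possible orders of the original nodes, and they change profiles only by repeating entries. For each mark, its proper ancestors other than $a$, if there are any, form an isolated set that induces an in-forest. Linearize these sets using part~(a).

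The keys are now $a$, $r$, $z$, the $e$ marks, and $e-1$ nodes of in-degree two. In the skeleton, the last two groups form a full binary in-tree $\T$ whose set of leaves is $M$. Write $\T_u$ for the subtree with root $u$. By Theorem~\ref{thm:splits}, it remains to list the splits.

\paragraph{Describing a split.}
Call a pair $P\subseteq Q$ of cuts of $\T$ \emph{good} if $M\subseteq Q$ and every component of $Q\setminus P$ contains a mark. Consider a connected set that is the difference of two nested cuts of the skeleton. Let $P\subseteq Q$ be the intersections of these cuts with $\T$. There are four cases.
\begin{itemize}
\item The set is \emph{initial}, meaning that it contains $a$. Then $P=\emptyset$.
\item It is \emph{final}, meaning that it contains $z$. Then $Q=\T$.
\item It is \emph{central}, meaning that it contains $r$ but neither $a$ nor $z$. Then $M\subseteq Q$, and each component of $Q\setminus P$ is adjacent to $r$. So $(P,Q)$ is good.
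\item It is \emph{plain}, meaning that it lies in $\T$. Then it has a root $u$, and $Q=P\cup\T_u$.
\end{itemize}
Now take a split, and let $X\subseteq Z\subseteq Y$ be the intersections of its three cuts with $\T$. Its first part is not final and its second part is not initial. We assign to it a good pair $(P,Q)$ as follows.
\begin{center}
\begin{tabular}{lll}
first part & second part & $(P,Q)$\\ \hline
central & plain or final & $(X,Z)$\\
initial & central & $(Z,Y)$\\
plain & central & $(X,Y)$\\
initial & plain or final & $(Z,Z\cup M)$\\
plain & plain or final & $(X,X\cup M)$
\end{tabular}
\end{center}
The third row uses the fact that the union of the two parts is connected, and hence central. In every row, each of $X,Z,Y$ is obtained from $\emptyset$, $P$ or $Q$ by adding at most two subtrees $\T_u$, possibly all of $\T$. There are constantly many ways to place $a$, $r$ and $z$. So from a good pair we can generate $\poly(e)$ candidates that include all splits assigned to it.

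\paragraph{Counting good pairs.}
Let $c$ be the number of cuts of a full binary in-tree. We build a list of length $g$ that includes all its good pairs. A single leaf has $c=g=2$. For a larger tree, use subscripts $1$ and $2$ for the two subtrees below the root. A good pair in which $Q$ omits the root is a union of good pairs of the subtrees. In any other good pair, $Q$ is the whole tree, and $P$ is not the cut that omits only the root. We can therefore generate the list recursively, with
\[
c=c_1c_2+1,\qquad g=g_1g_2+c_1c_2 .
\]
By induction $g\ge c$. Every tree other than a leaf has $c\ge5$ and $g\ge2c_1c_2\ge1.6\,c$.

We show that $\Phi=g+0.4\,c$ is at most $10^{e/2}$ for a tree with $e$ leaves. A leaf has $\Phi=2.8<\sqrt{10}$. For any other tree, $\Phi=g_1g_2+1.4\,c_1c_2+0.4\ge10$, with equality when $e=2$. If neither subtree is a leaf, then $c_1c_2\ge25$ and
\[
\Phi_1\Phi_2=g_1g_2+0.4(g_1c_2+g_2c_1)+0.16\,c_1c_2\ge g_1g_2+1.44\,c_1c_2\ge\Phi .
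\]
If exactly one subtree is a leaf, say the second, then
\[
\Phi=2g_1+2.8\,c_1+0.4\le3\Phi_1+0.4\le3.04\,\Phi_1<\sqrt{10}\,\Phi_1 .
\]
The bound follows by induction. So a list containing all splits can be produced in time $10^{e/2}\cdot\poly(e)$.
\end{proof}

\subsection{Outputs of Size One}

For part~(c), we spread the weight of the release node evenly over the marks and round.

\begin{proof}[Proof of Lemma~\ref{lem:forests}(c)]
Define weights $w'$ on $F$ by adding $w(r)/e$ to the weight of each mark. For every cut $Q$ of $F$, integrality gives
\[
\lceil w'(Q)\rceil=\begin{cases}w(Q)+w(r)&\text{if }M\subseteq Q,\\ w(Q)&\text{otherwise.}\end{cases}
\]
For a schedule $\pi$ of $F$, let $\lceil\pi\rceil$ be its profile under $w'$ with all entries rounded up. Use part~(a) to find a schedule $\pi$ that is dominant under $w'$. Let $\sigma$ be $\pi$ with $r$ inserted directly after the last mark. The profile of $\sigma$ under $w$ is $\lceil\pi\rceil$ with one extra entry, the level between the last mark and $r$. This entry is at most the one before it, so $\sigma\preceq\lceil\pi\rceil$.

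Let $\tau$ be any schedule of the marked forest, and let $\tau'$ be $\tau$ without $r$. Each prefix $C$ of $\tau$ satisfies $\lceil w'(C\setminus\{r\})\rceil\le w(C)$, so $\lceil\tau'\rceil\preceq\tau$. Since rounding up is nondecreasing, $\sigma\preceq\lceil\pi\rceil\preceq\lceil\tau'\rceil\preceq\tau$.
\end{proof}

This completes the proof of Theorem~\ref{thm:sp}. With unit sizes and no scratch memory, its second statement applies with $d=0$.

\unitcor

\section{Hardness}\label{sec:hard}

Jansen, Land and Land~\cite{JLL} showed that, under ETH, Subset Sum with $d$ items cannot be solved in time $2^{o(d)}$ times a polynomial in the input length. The standard reduction to Partition adds two items, so Partition has the same lower bound. The construction below is that of~\cite{JPSVW}, specialized to two groups.

\hardness
\begin{proof}
Let $a_1,\dots,a_d$ be positive integers with sum $2B$, and write $a(J)=\sum_{i\in J}a_i$. We may assume that every $a_i$ is at most $B$. Build a pumpkin with branches $(s,x_i,y_i,z_i,t)$ for $1\le i\le d$, where
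\[
\size(x_i)=2a_i,\qquad\size(y_i)=2B-a_i,\qquad\size(z_i)=a_i,\qquad\size(t)=0 .
\]
Let $L=\size(s)$ be the sum of all other sizes. We show that a peak of at most $L+3B$ is possible if and only if $a(J)=B$ for some $J$.

Given such a set $J$, run $s$, and then run $x_i,y_i,z_i$ for each $i\in J$ in turn. Memory stays at or below $L+2B+a(J)=L+3B$. Next run the remaining $x_i$, which needs at most $L+B+2B$. Now $s$ is released, and the rest of the schedule needs at most $L$.

Conversely, take a schedule of peak at most $L+3B$. Let $J$ be the set of indices $i$ such that $y_i$ runs before the last of $x_1,\dots,x_d$. While that last node runs, $s$ is in memory, each branch $i\in J$ holds at least $a_i$, and each other branch holds $2a_i$. So $4B-a(J)\le3B$, that is, $a(J)\ge B$. While the last $y_i$ with $i\in J$ runs, $s$ is in memory, branch $i$ holds $2B+a_i$, and each other branch $j\in J$ holds at least $a_j$. So $a(J)\le B$.
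\end{proof}

For these pumpkins, $\hat G$ has $d+3$ branching nodes. Under ETH, the exponent in Theorem~\ref{thm:branching} therefore cannot be reduced to $o(k)$ either.

\begin{thebibliography}{99}
\bibitem{AK} H.~M. Abdel-Wahab and T.~Kameda. Scheduling to minimize maximum cumulative cost subject to series-parallel precedence constraints. \emph{Operations Research}, 26(1), 1978.
\bibitem{Anand} A.~Anand. Greedy region growing: Improved approximations for cutwidth, pathwidth, flow-expander decomposition, and more. arXiv:2610.17237, 2026.
\bibitem{BS} D.~Bienstock and P.~Seymour. Monotonicity in graph searching. \emph{J. Algorithms}, 12(2), 1991.
\bibitem{BHKK} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, and M.~Koivisto. The travelling salesman problem in bounded degree graphs. In \emph{ICALP}, 2008.
\bibitem{BJT} H.~L. Bodlaender, L.~Jaffke, and J.~A. Telle. Typical sequences revisited: Computing width parameters of graphs. In \emph{STACS}, 2020. arXiv:1905.03643.
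\bibitem{BK} H.~L. Bodlaender and T.~Kloks. Efficient and constructive algorithms for the pathwidth and treewidth of graphs. \emph{J. Algorithms}, 21(2), 1996.
\bibitem{FKS} I.~Fomin, I.~Koryabkin, and B.~Sheludko. Peak-memory schedules you can trust: Exact realization, certified optimality, and the limits of recomputation for inference. arXiv:2610.23328, 2026.
\bibitem{JLL} K.~Jansen, F.~Land, and K.~Land. Bounding the running time of algorithms for scheduling and packing problems. \emph{SIAM J. Discrete Math.}, 30(1):343--366, 2016.
\bibitem{JPSVW} C.~Jin, M.~Purohit, Z.~Svitkina, E.~Vee, and J.~R. Wang. New tools for peak memory scheduling. arXiv:2312.13526, 2023.
\bibitem{Johnson} S.~M. Johnson. Optimal two- and three-stage production schedules with setup times included. \emph{Naval Research Logistics Quarterly}, 1(1), 1954.
\bibitem{KLMU} E.~Kayaaslan, T.~Lambert, L.~Marchal, and B.~U\c{c}ar. Scheduling series-parallel task graphs to minimize peak memory. \emph{Theoretical Computer Science}, 707, 2018.
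\bibitem{Liu} J.~W.~H. Liu. An application of generalized tree pebbling to sparse matrix factorization. \emph{SIAM J. Algebraic Discrete Methods}, 8(3), 1987.
\bibitem{MS} C.~L. Monma and J.~B. Sidney. Sequencing with series-parallel precedence constraints. \emph{Mathematics of Operations Research}, 4(3), 1979.
\bibitem{Picard} J.-C. Picard. Maximal closure of a graph and applications to combinatorial problems. \emph{Management Science}, 22(11), 1976.
\bibitem{Sethi} R.~Sethi. Complete register allocation problems. \emph{SIAM J. Computing}, 4(3), 1975.
\bibitem{VTL} J.~Valdes, R.~E. Tarjan, and E.~L. Lawler. The recognition of series parallel digraphs. \emph{SIAM J. Computing}, 11(2), 1982.
\end{thebibliography}

\appendix
\section{Reductions (Deferred Proofs from Sections~\ref{sec:comp} and~\ref{sec:lin})}\label{app:reductions}

\translate*
\begin{proof}
Let $\sigma$ be a schedule of $G$, and let $C_i$ be the prefix of its expansion that replaces $\sigma_1,\dots,\sigma_i$. We show by induction that $w(C_i)=\after_i$. The start node of $\sigma_i$ brings the level from $\after_{i-1}$ to $\during_i$. The finish and release nodes that follow subtract the scratch of $\sigma_i$ and the sizes of exactly those outputs that are no longer needed. So the level falls monotonically from $\during_i$ to $\after_i$. Aligning the intermediate levels with $\during_i$ proves the first statement.

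Now let $\tau$ be a schedule of $\hat G$, and let $\sigma$ be the order of its start nodes, which is a schedule of $G$. A prefix of $\tau$ with exactly $i$ start nodes is contained in $C_i$ and lacks only nodes of nonpositive weight. Its weight is therefore at least $\after_i$. For $i\ge1$, the first such prefix has weight at least $\after_{i-1}+w(\sv{\sigma_i})=\during_i$. Align $\during_i$ with that first prefix, and $\after_i$ with all prefixes that have $i$ start nodes.
\end{proof}

\linearize*
\begin{proof}
It suffices to show that each schedule $\tau$ of the original graph is dominated by a schedule $\tau'$ that orders $U$ as $\pi$ does. Let $\rho$ be the restriction of $\tau$ to $U$. Since $\pi\preceq\rho$, there is a sequence of pairs $(i,j)$ from $(0,0)$ to $(|U|,|U|)$, increasing one coordinate by one at each step, along which the first $i$ nodes of $\pi$ weigh at most as much as the first $j$ nodes of $\rho$. Let $O_j$ be the sequence of nodes outside $U$ that $\tau$ runs strictly between $p$ and $q$, after exactly $j$ nodes of $U$.

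The schedule $\tau'$ copies $\tau$ through $p$ and $O_0$, and then follows the sequence of pairs. When the first coordinate increases to $i$, it runs $\pi_i$. When the second increases to $j$, it runs $O_j$. Finally it copies $\tau$ from $q$ on. This is a schedule, because the order outside $U$ is unchanged and $U$ stays between $p$ and $q$. Advance $\tau$ alongside it, running $\rho_j$ just before $O_j$. At all times the two schedules have run the same nodes outside $U$, and the part inside $U$ is no heavier in $\tau'$. Hence $\tau'\preceq\tau$.
\end{proof}

\section{Jobs (Deferred Proof from Section~\ref{sec:anatomy})}\label{app:exchange}

\exchange*
\begin{proof}
In case~(i), exchanging $x$ and $y$ lowers the starting level of both. For the second statement, use $x\circ y\circ B$ if $w(B)\ge0$, and $B\circ x\circ y$ otherwise. None of $x$, $y$ and $B$ then starts higher than before.

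In case~(ii), use $y\circ x$ and $x\circ y\circ B$. In both, $y$ starts at level at most $0$. So its highest level is at most $\eta(y)\le\eta(x)$, and $x$ reached $\eta(x)$ in the original order. Neither $x$ nor $B$ starts higher than before.

In case~(iii), use $y\circ x$ and $B\circ x\circ y$. Let $\ell$ be the total weight of the sequence. In both, $x$ ends at level at most $\ell$. So its highest level is at most $\ell+\eta(x)\le\ell+\eta(y)$, and $y$ reached $\ell+\eta(y)$ in the original order. Neither $y$ nor $B$ starts higher than before.
\end{proof}

\end{document}
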